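\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}

\newtheorem*{question*}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}
\title{Detecting orbits along subvarieties via polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a representation $V$ of a reductive group $G$, a reductive subgroup $H$, and an $H$-stable subvariety $W\subset V$.

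\begin{question*} Why does a $G$-orbit meet $W$ in only finitely many $H$-orbits when the moment map of $G$ sends $W$ into $\h=Lie\ H$?
\end{question*}

In this situation $G$ is said to be $H$-detected along $W$. The finiteness, for smooth $W$, is the main theorem of Jablonski \cite{Jab}. We give a short, elementary proof, which also removes the smoothness hypothesis.\\

\noindent\textbf{Theorem \ref{thm: main}} \textit{Let $G$ be complex and $H$-detected along $W$, which may be singular. For every $w\in W$, the set $G\cdot w\cap W$ has finitely many components, and each is an orbit of the identity component $H_0$ of $H$.}\\

The earlier proof, the only one we know, establishes $T_w(G\cdot w)\cap T_wW=T_w(H\cdot w)$ and then appeals to a lemma going back to Richardson \cite{Ric} (see \cite[Lemma 2.4]{Jan}). That lemma compares dimensions of orbits, irreducible components and Zariski tangent spaces. Here all of this is replaced by one inequality. Let $u\in W$, and let $X\in\h^\perp$ be small with $e^Xu\in W$. Polarizing the hypothesis shows that $Xu$ is orthogonal to the chord $e^Xu-u$. But the chord is $Xu$ up to an error of at most $(e-2)|Xu|$, so $Xu=0$. Hence the $H_0$-orbits are open in $G\cdot w\cap W$.

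The theorem is stated in \cite{Jab} for real groups as well. \emph{Over $\R$ that statement is false}, already for the adjoint representation of $SL_2(\R)$ (Example \ref{ex: real}). The same inequality proves it under one further hypothesis.\\

\noindent\textbf{Theorem \ref{thm: real}} \textit{Let $G$ be real and $H$-detected along the smooth subvariety $W$. If $Xu\perp T_uW$ for all $u\in W$ and $X\in\lk\cap\h^\perp$, then the conclusion above holds.}\\

This covers every case in which the complexification argument of \cite{Jab} is valid, as well as the applications to nilsolitons given there (Section \ref{section: applications}).

Several ingredients are borrowed. Splitting off a complement of $\h$ in order to show that $H$-orbits are open is Richardson's idea, and the orthogonality of $\h^\perp\cdot u$ to $T_uW$ is Jablonski's observation. Polarization of real-analytic identities is classical; see, e.g., \cite{Cal}. Our use of an exponential chart follows the usual proof of Cartan's closed subgroup theorem. Statement numbers from \cite{Jab}, and our comments on the real case, refer to its arXiv version.

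\section{Preliminaries}\label{section: prelim}

Let $G$ be a linear reductive algebraic group over $\K=\R$ or $\C$, acting rationally on a finite-dimensional $\K$-vector space $V$. Let $H$ be a reductive algebraic subgroup, stable under a Cartan involution $\theta$ of $G$, and write $\g=\lk\oplus\p$ for the Cartan decomposition. Subvarieties are locally closed and may be reducible. Topological terms refer to the Hausdorff topology.

\subsection*{Moment maps and detection}

Fix an inner product $\ip{\cdot}{\cdot}$ on $V$ for which $\lk$ acts by skew-adjoint and $\p$ by self-adjoint operators. Over $\C$ it is Hermitian and linear in the first variable. Fix also a real inner product $\iip{\cdot}{\cdot}$ on $\g$, invariant under $\theta$, under $G^\theta$ and, over $\C$, under multiplication by $i$. The \textit{moment map} $m:V\to\g$ is given by
$$\iip{m(v)}{X}=2\,\mathrm{Re}\,\ip{Xv}{v}\qquad (X\in\g).$$

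\begin{defin} The group $G$ is $H$-detected along an $H$-stable subvariety $W\subset V$ if $m(W)\subset\h$.
\end{defin}

Put $\q=\h^\perp$. This is a $\theta$-stable $\K$-subspace, and $\g=\h\oplus\q$. Detection means that $\mathrm{Re}\,\ip{Xv}{v}=0$ for $X\in\q$ and $v\in W$. Over $\C$ we may replace $X$ by $iX$, so over either field detection is equivalent to
\begin{equation}\label{eqn: detected}
\ip{Xv}{v}=0\qquad\mbox{for all } X\in\q,\ v\in W.
\end{equation}

\subsection*{Topology of orbits and varieties}

We use two general facts, valid over both fields and for any algebraic action.
\begin{enumerate}
\item[(A)] The orbit map $G\to G\cdot v$ is open, where $G\cdot v$ has the topology induced from $V$ \cite[Theorems 2.1.14 and 3.1.3]{Zim}.
\item[(B)] A variety has finitely many connected components \cite{Whi}. Hence so does $G\cdot w\cap W$, which is a continuous image of the variety $\{g\in G\ |\ gw\in W\}$.
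\end{enumerate}
For singular $W$ only, we also use that the smooth points of an irreducible complex variety form a connected dense subset \cite[(2.33) and (4.16)]{Mum}.

\section{Orbits of Detecting Subgroups}\label{section: orbits}

Throughout this section $W$ is an $H$-stable subvariety of $V$, not necessarily closed. We treat complex groups first and real groups in the last subsection.

\begin{thm}\label{thm: main} Let $G$ be complex and $H$-detected along $W$. For every $w\in W$, the set $G\cdot w\cap W$ has finitely many components, and each is an $H_0$-orbit. In particular, it is a finite union of $H$-orbits.
\end{thm}

\textit{Remark.} We prove this for connected components. They are then irreducible, being $H_0$-orbits, and Zariski closed in $G\cdot w\cap W$, being closed and constructible. So they are the irreducible components too.\\

The projective statement \cite[Theorem 2.3]{Jab} needs no separate argument.

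\begin{cor}\label{cor: projective} If in addition $W$ is a cone and $[w]\in\mathbb PW$, then $G\cdot[w]\cap\mathbb PW$ has finitely many components, and each is an $H_0$-orbit.
\end{cor}

\begin{proof} Replace $G$, $H$, $W$ by $G'=G\times\K^*$, $H'=H\times\K^*$, $W'=W-\{0\}$, where $\K^*$ acts by scalars and its Lie algebra is taken orthogonal to $\g$. This leaves $\q$ unchanged, so the theorem applies. The set $G'\cdot w\cap W'$ is the full preimage of $G\cdot[w]\cap\mathbb PW$ under the open map $V-\{0\}\to\mathbb PV$. Its components therefore project to finitely many open $H_0$-orbits covering $G\cdot[w]\cap\mathbb PW$, and these are the components of that set.
\end{proof}

The proof of the theorem begins by polarizing (\ref{eqn: detected}).

\begin{lemma}\label{lemma: polarization} Let $W$ be a complex subvariety satisfying (\ref{eqn: detected}). Every $u\in W$ has a neighborhood $U$ in $W$ such that $\ip{Xu}{v}=0$ for all $X\in\q$ and $v\in U$.
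\end{lemma}

\begin{proof} If $W$ is smooth, parametrize a neighborhood $U$ of $u$ by a convergent power series $\phi(z)=\sum a_\alpha z^\alpha$ with $a_0=u$. Then
$$0=\ip{X\phi(z)}{\phi(z)}=\sum_{\alpha,\beta}\ip{Xa_\alpha}{a_\beta}\,z^\alpha\bar z^\beta .$$
Every coefficient must vanish. Those with $\alpha=0$ give $\ip{Xu}{\phi(z)}=0$. This is the only case needed for the theorem of \cite{Jab}.

In general, let $Y$ be an irreducible component of $W$ and $Y^\circ$ its smooth locus. For $y\in Y^\circ$, the antiholomorphic function $v\mapsto\ip{Xy}{v}$ on the connected manifold $Y^\circ$ vanishes near $y$ by the smooth case, hence everywhere. By continuity, $\ip{Xy}{v}=0$ for all $y,v\in Y$. Take $U$ to be the union of the irreducible components containing $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}] Fix $u\in G\cdot w\cap W$ and take $U$ from the lemma. Let $B$ be an open ball about $0$ in $\q$, so small that each $X\in B$ has operator norm at most $1$ on $V$, and $e^Xu\in U$ whenever $e^Xu\in W$.

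Suppose that $X\in B$ and $e^Xu\in W$. By the lemma $Xu\perp e^Xu-u$, so by Pythagoras
\begin{equation}\label{eqn: estimate}
|Xu|\ \leq\ |e^Xu-u-Xu|\ =\ \Big|\sum_{k\geq2}\frac{X^{k-1}}{k!}\,Xu\Big|\ \leq\ (e-2)\,|Xu|.
\end{equation}
As $e-2<1$, we get $Xu=0$ and thus $e^Xu=u$.

Since $\g=\h\oplus\q$, the inverse function theorem shows that $N=H_0\exp(B)$ is a neighborhood of the identity in $G$. By (A), $N\cdot u$ is a neighborhood of $u$ in $G\cdot w$. If a point $he^Xu$ of $N\cdot u$ lies in $W$, then so does $e^Xu$, because $W$ is $H$-stable; hence $he^Xu=hu$. Therefore $N\cdot u\cap W=H_0\cdot u$.

As $u$ was arbitrary, the $H_0$-orbits partition $G\cdot w\cap W$ into connected open subsets. They are thus its components, and by (B) there are finitely many.
\end{proof}

\subsection*{Closed orbits of subgroups}

Question 2.11 of \cite{Jab} asks whether $H\cdot v$ can fail to be closed when $G\cdot v$ is closed and $G$ is $H$-detected along $H\cdot v$. Allowing singular $W$ shows that over $\C$ it cannot.

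\begin{cor} If $G$ is complex and $H$-detected along $H\cdot v$, then $H\cdot v$ is closed in $G\cdot v$.
\end{cor}

\begin{proof} The closure $W$ of $H\cdot v$ is an $H$-stable subvariety, and it satisfies (\ref{eqn: detected}) by continuity. By Theorem \ref{thm: main}, $H\cdot v$ is a finite union of components of $G\cdot v\cap W$, which is closed in $G\cdot v$.
\end{proof}

\subsection*{Real groups}

Over $\R$, condition (\ref{eqn: detected}) is empty for $X\in\lk$, as such $X$ are skew-symmetric. This allows counterexamples.

\begin{example}\label{ex: real} Let $G=SL_2(\R)$ act on $V=\mathfrak{sl}_2(\R)$ by conjugation, with the inner product $tr(XY^t)$ on both $\g$ and $V$. Let $H$ be trivial and let $W$ be the plane of symmetric matrices in $V$. For $v\in W$ and $X\in\g$ we have $\ip{[X,v]}{v}=tr([X,v]v)=0$, so $G$ is $H$-detected along $W$. Yet for $w=\mathrm{diag}(1,-1)$ the set $G\cdot w\cap W$ is the circle $SO(2)\cdot w$, which consists of infinitely many $H$-orbits. Likewise $G\cdot[w]\cap\mathbb PW=\mathbb PW$.
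\end{example}

In \cite{Jab} the real case is reduced to the complex one, but detection need not survive complexification. In the example, $W\otimes\C$ contains the nilpotent matrix $n=\left(\begin{smallmatrix}1&i\\ i&-1\end{smallmatrix}\right)$, and $m(n)$ is a nonzero multiple of $[n,n^*]\neq0$. A condition on $\q\cap\lk$ repairs the statement.

\begin{thm}\label{thm: real} Let $G$ be real and $H$-detected along the smooth subvariety $W$. Suppose that
\begin{equation}\label{eqn: real}
Xu\perp T_uW\qquad\mbox{for all } u\in W,\ X\in\q\cap\lk .
\end{equation}
Then the conclusion of Theorem \ref{thm: main} holds, and so does that of Corollary \ref{cor: projective} when $W$ is a cone.
\end{thm}

\textit{Remark.} Extend both inner products to Hermitian ones, and suppose that $G^\C$ is $H^\C$-detected along a complex subvariety containing $W$, as the reduction in \cite{Jab} requires. Lemma \ref{lemma: polarization} gives $\ip{Xu}{v}=0$ for $X\in\q$ and $v\in W$ near $u$. Differentiating in $v$ yields (\ref{eqn: real}).

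\begin{proof} Each $X\in\q\cap\p$ is symmetric, so differentiating (\ref{eqn: detected}) along $W$ gives $Xu\perp T_uW$. Together with (\ref{eqn: real}), this holds for all $X\in\q$.

Fix $u\in G\cdot w\cap W$ and let $P$ be the orthogonal projection onto $(T_uW)^\perp$. As $W$ is a submanifold, $u$ has a neighborhood $U$ in $W$ on which $|P(v-u)|\leq\frac1{10}|v-u|$. Choose $B$ as before, using this $U$. If $X\in B$ and $v=e^Xu\in W$, then $|v-u-Xu|\leq(e-2)|Xu|$ and $|v-u|\leq(e-1)|Xu|$. In place of (\ref{eqn: estimate}) we obtain
$$|Xu|=|PXu|\ \leq\ |v-u-Xu|+|P(v-u)|\ \leq\ \Big(e-2+\frac{e-1}{10}\Big)|Xu|\ \leq\ \frac9{10}\,|Xu|.$$
Again $Xu=0$. The rest of the proof of Theorem \ref{thm: main}, and the proof of Corollary \ref{cor: projective}, apply unchanged.
\end{proof}

\section{Applications to Real Subspaces}\label{section: applications}

When $W$ is linear, (\ref{eqn: real}) often follows from detection, so that the real theorem holds as originally stated. Assume here that $ad\ \p$ is symmetric with respect to $\iip{\cdot}{\cdot}$, as it is for $tr(XY^t)$.

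\begin{prop}\label{prop: linear} Let $G$ be real and $H$-detected along a linear subspace $W$. If the centralizer of $\h\cap\p$ in $\lk$ is contained in $\h$, then $\q\cdot W\perp W$. In particular, (\ref{eqn: real}) holds.
\end{prop}

\begin{proof} Let $X\in\q\cap\p$ and $Y\in\h\cap\p$. The symmetric form $\ip{Xu}{v}$ on $W$ vanishes on the diagonal, so $XW\perp W$. As $Y$ is symmetric and preserves $W$, we also have
$$\ip{[Y,X]u}{v}=\ip{Xu}{Yv}-\ip{XYu}{v}=0\qquad(u,v\in W).$$
The symmetric operator $ad\ Y$ preserves $\h$ and hence $\q$, so the brackets $[Y,X]$ lie in $\q\cap\lk$. It remains to see that they span it. Suppose $A\in\q\cap\lk$ is orthogonal to all of them. Then for each $Y$ the element $[Y,A]$ of $\q\cap\p$ is orthogonal to $\q\cap\p$, hence zero. By hypothesis $A\in\h\cap\q=0$.
\end{proof}

\textit{Remark.} In the results on nilsolitons \cite[Theorems 3.2 and 3.5]{Jab}, $G=GL_n(\R)$, $W$ is a subspace, and $H$ is a full block diagonal subgroup. A skew-symmetric matrix commuting with all diagonal matrices is zero, so the proposition applies. Theorem 3.4 of \cite{Jab} uses intersections $H=\bigcap H_\alpha$ and $W=\bigcap W_\alpha$ of such data. There $\q=\sum\q_\alpha$, so again $\q\cdot W\perp W$. Theorem \ref{thm: real} thus supplies what these applications require.

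\end{document}
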